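# FINITE DISCRETE ELECTROMAGNETIC FIELD THEORY WITHOUT UNPHYSICAL PHOTONS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complete Liénard-Wiechert field of a point charge $e$, Coulomb part included, is obtained as the exact mean of discrete, finite, transverse point fields, or classical photons. No scalar or longitudinal photon is added. The photons are emitted by a covariant and causal rule within an arbitrarily small distance $h$ of the worldline. Their mean field is bounded, and it equals the Liénard-Wiechert field at all greater distances. A sum rule shows that any description of this kind must emit a total amplitude of at least $|e|/h$ per unit proper time. Our construction attains this minimum for uniform motion, and for accelerated motion its excess stays bounded as $h\to0$. The unphysical photons that de Souza, Costa and Pedra found necessary are thus unavoidable for emission exactly on the worldline, and can be dispensed with for every $h>0$. The full angular distribution and the Larmor formula are retrieved with the same photons. The method also gives retarded integrals and a Huygens principle that contain only transverse $1/R$ wavelets.

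## I. INTRODUCTION

A discrete field is supported on a single generator of a lightcone, so that at each instant it occupies one point. De Souza, Costa and Pedra [1], following [2], described the field of a point electron by finite transverse fields of this kind. To retrieve the Maxwell field they had to replace these classical photons by a distribution containing scalar and longitudinal ones, and they concluded that this addition is necessary. The later account [3] likewise reaches the continuous field by dropping the constraint that makes the photons transverse. In this note we retrieve it exactly from transverse photons alone, and we determine how much emission is required. With the definitions of Section II, the results are the following.

**(A)** The retarded field of any smooth, conserved, confined current, in a volume or on a timelike hypersurface, is exactly the mean field of transverse photons emitted from the support of the current.

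**(B)** Let a charge $e$ move on a worldline with acceleration scale $\alpha$, and let $h>0$, $\alpha h\le1/10$. There is a covariant Poisson process of transverse photons, emitted within distance $h$ of the worldline, whose mean field is bounded and equals the Liénard-Wiechert field at all distances greater than $h$. The mean total amplitude belonging to a proper-time interval $I$ satisfies, with an absolute constant $C$,
$$W(I)\le\frac{|e|}{h}\,(1+C\alpha h)\,(|I|+3h).$$

**(C)** If transverse photons emitted within distance $h$ reproduce the Liénard-Wiechert field in the mean, even only at large distances, then
$$W(I)\ge\frac{|e|}{h}\,|I|$$
for every $I$. For uniform motion the process in (B) gives equality. For $h=0$ and $e\ne0$ no such emission exists.

The familiar exact representations keep longitudinal near-field terms. This is so for the Jefimenko and Panofsky-Phillips integrals [4], and for the Love and Stratton-Chu surface integrals [5] and their extension to moving surfaces [6]. We remove these terms by resolving the current into lightlike currents. The field of a lightlike charge is known to have no Coulomb term [7-9], and its singular part, found by Azzurli and Lechner [8], is a continuous family of the ray fields used below. Rivas [10] observed that the time-averaged field of a charge circulating at the speed of light is asymptotically of Coulomb type. Integrating by parts along the streaming direction of a kinetic density is the device of Glassey and Strauss [11]. To our knowledge, none of (A), (B) and (C) has been obtained before.

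Section II defines the discrete fields and proves (A). Section III constructs the photon field of a point charge. Section IV derives the angular distribution and proves (C). Section V passes to individual photons, which completes (B), and discusses the energy-momentum.

## II. DISCRETE FIELDS

We use the metric $\mathrm{diag}(-1,1,1,1)$ and Heaviside-Lorentz units with $c=1$. Fields are distributions, tested on smooth compactly supported two-forms $\varphi$. We write
$$\langle F,\varphi\rangle=\tfrac12\int F^{\mu\nu}\varphi_{\mu\nu}\,d^4x,\qquad(\mathrm{div}F)^\mu=\partial_\nu F^{\mu\nu},\qquad(f\wedge\varepsilon)^{\mu\nu}=f^\mu\varepsilon^\nu-f^\nu\varepsilon^\mu .$$
The Hodge dual obeys $**=-1$ and $\langle *F,\varphi\rangle=\langle F,*\varphi\rangle$. A closed set is *confined* if it lies in a region $|\vec x|\le L+v|t|$ with $v<1$.

The charge moves on a smooth worldline $z(\tau)$, $\tau\in\mathbb R$, with four-velocity $V$ and acceleration $a$. We assume that its speed is at most $v<1$ in some inertial frame, and that
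$$|a|\le\alpha,\qquad|\dot a_\perp|\le\alpha^2, \tag{1}$$
where $\dot a_\perp$ is the part of $da/d\tau$ orthogonal to $V$. The invariant distance $d(y)$ of an event from the worldline is defined by
$$d(y)^2=\max_\tau\,(y-z(\tau))^2 . \tag{2}$$
Comparing events at equal times shows that $d(y)\le h$ implies $|\vec y-\vec z(t)|\le h$. The tube $d\le h$ is therefore confined.

### Photons and their mean field

A *photon* $\gamma=(y,f,\varepsilon)$ consists of an emission event $y$, a future null vector $f$ and a polarization $\varepsilon$ with $\varepsilon\cdot f=0$. It carries the constant null field $f\wedge\varepsilon$ along the generator $y+sf$, $s\ge0$. Its contribution to the continuous field is
$$\langle F_\gamma,\varphi\rangle=\int_0^\infty\varphi_{\mu\nu}(y+sf)\,f^\mu\varepsilon^\nu\;s\,ds . \tag{3}$$
The weight $s\,ds$ is the one with which the generators rebuild the retarded Green's function,
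$$G(x)=\frac1{2\pi}\Theta(t)\,\delta(x^2)=\frac1{4\pi}\int d\Omega\int_0^\infty\delta^4(x-sf)\,s\,ds,\qquad f=(1,\vec n). \tag{4}$$
We take this as the precise meaning of smearing over the lightcone. With it the point potentials $eV$ of [1], spread over all directions, give the Liénard-Wiechert potential. The physical photons of [1] are the special case $y=z(\tau)$, $\varepsilon=-ea$, $a\cdot f=0$.

Expression (3) is unchanged by $(f,\varepsilon)\to(\lambda f,\lambda\varepsilon)$, $\lambda>0$, and by $\varepsilon\to\varepsilon+cf$. In the rest frame of any unit timelike vector $U$ we can therefore take $f=(1,\vec n)$ and $\varepsilon=(0,\vec\varepsilon\,)$. Then
$$\vec E=\vec\varepsilon,\qquad\vec B=\vec n\times\vec\varepsilon,\qquad\vec n\cdot\vec\varepsilon=0,$$
so every photon is transverse. Its *amplitude* in that frame is $|\varepsilon|/(-f\cdot U)$. Its dual is again a photon: $*(f\wedge\varepsilon)=f\wedge\varepsilon^\perp$, where $\varepsilon^\perp$ is $\varepsilon$ turned through a right angle about $\vec n$.

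An *emission law* is a positive measure $\mu$ on photons, whose emission events lie in a confined set, and whose total amplitude over each compact set of emission events is finite. Its *mean field* is
$$F[\mu]=\int F_\gamma\,d\mu .$$
This is well defined, because the photons that meet the support of $\varphi$ are emitted in a compact set. Since (3) is linear in $\varepsilon$, a law can be specified by giving at each event a tangent vector measure on the sphere of directions $\vec n$.

To compare a photon with the charge we define its *epoch* $\tau_*$ and its *impact vector* $b$ by
$$f\cdot(y-z(\tau_*))=0,\qquad b=y-z(\tau_*). \tag{5}$$
The solution exists and is unique, since the $\tau$-derivative $-f\cdot V$ is bounded below by a positive number. We shall see that $\tau_*$ is the limit of the retarded time along the ray. The total amplitude belonging to an interval $I$ is the Lorentz invariant
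$$W(I)=\int_{\tau_*\in I}\frac{|\varepsilon|}{-f\cdot V(\tau_*)}\,d\mu . \tag{6}$$

### The Green's function

To a test form $\varphi$ we associate the smooth advanced potentials
$$\psi(y)=\int G(x-y)\,\mathrm{div}\varphi(x)\,d^4x,\qquad\tilde\psi(y)=\int G(x-y)\,\mathrm{div}(*\varphi)(x)\,d^4x .$$
They vanish unless the future lightcone of $y$ meets the support of $\varphi$. In particular they vanish at late times, and they have compact support on any confined set. For the retarded field of a confined conserved current $J$, one integration by parts gives
$$\langle F_{\rm ret}[J],\varphi\rangle=\int J\cdot\psi\;d^4y . \tag{7}$$
The standard identity $-\Box\varphi=d\,\mathrm{div}\varphi-*d\,\mathrm{div}(*\varphi)$, together with $-\Box G=\delta^4$, gives
$$\varphi=d\psi-*d\tilde\psi . \tag{8}$$

Consider now the line integral
$$\Phi(y,f)=\int_0^\infty f\cdot\psi(y+sf)\,ds ,$$
and the same integral $\tilde\Phi$ of $\tilde\psi$. They are smooth, and they depend on $f$ only through its direction. We denote the gradient and the Laplacian on the sphere of directions by $D$ and $\Delta$. Three properties of $\Phi$ are needed.

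First, translating $y$ along the ray gives
$$f\cdot\partial_y\Phi=-f\cdot\psi(y). \tag{9}$$

Second, varying the direction and integrating by parts in $s$ gives
$$\varepsilon\cdot D\Phi=\int_0^\infty\big(\varepsilon\cdot\psi+s\,\varepsilon^\mu f^\nu\partial_\mu\psi_\nu\big)\,ds=-\int_0^\infty(\partial_\mu\psi_\nu-\partial_\nu\psi_\mu)\,f^\mu\varepsilon^\nu\,s\,ds .$$
With (8) it follows that
$$\langle F_\gamma,\varphi\rangle=-\varepsilon\cdot D\Phi+\varepsilon^\perp\cdot D\tilde\Phi . \tag{10}$$

Third, $\Phi$ has compact support in $y$ on any confined set. It clearly vanishes at late times. At early times the support of $\varphi$ lies inside the open future cone of $y$. There, as for the null half-line of [9],
$$\int_0^\infty G(x-y-sf)\,ds=\frac1{4\pi|f\cdot(x-y)|},$$
and so
$$\Phi(y,f)=\int\frac{f^\nu\,\partial^\mu\varphi_{\nu\mu}(x)}{4\pi|f\cdot(x-y)|}\,d^4x=0 .$$
The last equality follows on integrating by parts, because the gradient of the denominator is parallel to $f$ and $\varphi$ is antisymmetric.

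Suppose that the polarizations emitted at $y$ form a gradient $Dg\,d\Omega$, where $g$ is a function of bounded variation on the sphere. A rotated gradient has no divergence, so the term in $\tilde\Phi$ drops out of (10). These photons contribute
$$\int g\,\Delta\Phi\;d\Omega \tag{11}$$
to $\langle F[\mu],\varphi\rangle$. To prove (A) we must choose $g$ so that the integral of (11) over the emission events equals (7).

### Currents in a volume

Let $J=(\rho,\vec\jmath\,)$ be smooth, conserved and confined. In a fixed inertial frame put $\varrho=(\rho+3\vec n\cdot\vec\jmath\,)/4\pi$, so that $J=\int\varrho f\,d\Omega$. By (9) and the compact support of $\Phi$,
$$\int J\cdot\psi\,d^4y=\int d^4y\int(f\cdot\partial\varrho)\,\Phi\,d\Omega .$$
We therefore need $\Delta g=f\cdot\partial\varrho$, where
$$4\pi f\cdot\partial\varrho=(\partial_t\rho+\nabla\cdot\vec\jmath\,)+\vec n\cdot(\nabla\rho+3\partial_t\vec\jmath\,)+3\big(n_in_k-\tfrac13\delta_{ik}\big)\partial_ij_k .$$
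The three terms are spherical harmonics of degrees $0$, $1$ and $2$. Only the first obstructs a solution, and it vanishes by charge conservation. Dividing the other two by $-2$ and $-6$ and taking the gradient, we find the polarization density
$$\vec\varepsilon=-\frac1{8\pi}\Big[\nabla\rho+3\partial_t\vec\jmath+(\vec n\cdot\nabla)\vec\jmath+\nabla(\vec n\cdot\vec\jmath\,)\Big]_T . \tag{12}$$
Here $\vec n$ is held fixed under $\nabla$, and $T$ denotes the part orthogonal to $\vec n$. With $R=|\vec x-\vec y|$ and $\vec n=(\vec x-\vec y)/R$, the exact retarded fields are thus
$$\vec E=\int\frac{\vec\varepsilon\,(t-R,\vec y,\vec n)}{R}\,d^3y,\qquad\vec B=\int\frac{\vec n\times\vec\varepsilon\,(t-R,\vec y,\vec n)}{R}\,d^3y . \tag{13}$$
These formulas hold at every point, in the near zone and for static sources as well.

### Currents on a surface

Let $\Sigma$ be a smooth confined timelike hypersurface without boundary, with unit normal $\nu$ and volume element $d\sigma$. Let $j$ be a smooth tangent current with $\mathrm{div}_\Sigma j=0$. Choose a smooth future unit timelike tangent field $U$, and complete it locally to an orthonormal tangent frame $U,e_1,e_2$. The null vectors tangent to $\Sigma$ are
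$$f=U+n,\qquad n=e_1\cos\theta+e_2\sin\theta .$$
They form the equator of the sphere of directions in the frame $U$. With $\rho=-j\cdot U$ and $\varrho=(\rho+2\,n\cdot j)/2\pi$ we have $j=\oint\varrho f\,d\theta$.

The derivative of $f$ along itself, at fixed $\theta$, is orthogonal to $f$. Hence
$$(f\cdot\partial)f=-\kappa\,\nu+\lambda\,\partial_\theta f+cf,\qquad\kappa=f\cdot(f\cdot\partial)\nu ,$$
for some functions $\lambda$ and $c$. The vector field $X=f\cdot\partial-\lambda\,\partial_\theta$ generates the null geodesics of $\Sigma$, and it does not depend on the choice of $e_1,e_2$. Applied to $\Phi(y,f(y,\theta))$, the chain rule and (9) give
$$X\Phi=-f\cdot\psi-\kappa\,\nu\cdot D\Phi .$$
We multiply by $\varrho$ and integrate by parts, using again the compact support of $\Phi$:
$$\int_\Sigma j\cdot\psi\,d\sigma=\int_\Sigma d\sigma\oint\big(Q\,\Phi-w\,\nu\cdot D\Phi\big)\,d\theta , \tag{14}$$
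$$w=\kappa\varrho,\qquad Q=\mathrm{div}_\Sigma(\varrho f)-\partial_\theta(\lambda\varrho). \tag{15}$$
Both $w$ and $Q$ are trigonometric polynomials in $\theta$. Denote their Fourier coefficients by $w_m$ and $Q_m$. Charge conservation gives $2\pi Q_0=\mathrm{div}_\Sigma j=0$.

On the whole sphere we use the conformal coordinates $\theta$ and $\xi=\operatorname{artanh}(n\cdot\nu)$, in which the metric is $(d\xi^2+d\theta^2)/\cosh^2\xi$. Define
$$g=\frac{w_0}2\operatorname{sgn}\xi+\frac12\sum_{m\ne0}\Big(w_m\operatorname{sgn}\xi-\frac{Q_m}{|m|}\Big)\,e^{-|m||\xi|+im\theta}. \tag{16}$$
This function is smooth and harmonic on each open hemisphere, poles included, and
$$(\partial_\xi^2+\partial_\theta^2)\,g=w\,\delta'(\xi)+Q\,\delta(\xi).$$
On the equator $\partial_\xi=\nu\cdot D$. So (11) equals the inner integral in (14), and the law $Dg\,d\Omega\,d\sigma$ has mean field $F_{\rm ret}[j\delta_\Sigma]$. This completes the proof of (A).

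The measure $Dg\,d\Omega$ has two parts. The jump of $g$ gives *grazing* photons $w\,\nu\,d\theta$, which leave tangentially to $\Sigma$ and are polarized along the normal. The remainder has a bounded density on the sphere. For it we use $|Dg|\,d\Omega\le|(\partial_\xi g,\partial_\theta g)|\,d\xi\,d\theta$ and integrate (16) term by term. The total amplitude per unit $d\sigma$, measured in the frame $U$, is then at most
$$\oint|w|\,d\theta+2\sqrt2\,\pi\sum_{m\ne0}\big(|w_m|+|Q_m|\big). \tag{17}$$

## III. THE PHOTON FIELD OF A POINT CHARGE

We introduce retarded coordinates $x=z(\tau)+rk$, with $k^2=0$ and $k\cdot V=-1$. The following formulas are standard [12]:
$$\partial\tau=-k,\qquad\partial r=-V+(1+r\,a\cdot k)\,k,\qquad d^4x=r^2\,dr\,d\tau\,d\Omega , \tag{18}$$
$$F=\frac{e}{4\pi r^2}\,P\wedge k,\qquad P=(1+r\,a\cdot k)\,V+r\,a . \tag{19}$$
Here $F$ is the Liénard-Wiechert field, and $d\Omega$ refers to the rest frame of $V(\tau)$. Note that $P\cdot\partial r=0$, $k\cdot\partial r=1$ and $(\partial r)^2=1+2r\,a\cdot k$.

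Let $\alpha h\le1/10$ and put $r_0=he^{-3\alpha h}$. We first check that the region $r\le r_0$ lies within distance $h$ of the worldline. Take $y=z(\tau)+rk$ with $r\le r_0$. For $u\le0$ the vector $y-z(\tau+u)$ is causal. For $u\ge0$, the bound (1) gives $-k\cdot V(\tau+u)\le e^{\alpha u}$, and the reverse triangle inequality gives $(z(\tau+u)-z(\tau))^2\le-u^2$. Hence
$$(y-z(\tau+u))^2\le2r_0u\,e^{\alpha u}-u^2 .$$
The right side is negative at $u=3r_0$, because $6e^{0.3}<9$. So $y$ is in the timelike past of $z(\tau+u)$ for all $u\ge3r_0$. For $0\le u\le3r_0$ the right side is at most $r_0^2e^{6\alpha r_0}\le h^2$. Thus $d(y)\le h$.

The field that we represent is
$$F_h=\begin{cases}F,&r>r_0,\\0,&r\le r_0.\end{cases} \tag{20}$$
It is bounded, and it equals $F$ wherever $d>h$. The hypersurface $\Sigma=\{r=r_0\}$ is smooth, timelike and confined, with normal $\nu=\partial r/|\partial r|$. The vector $P$ is timelike and tangent to it, and we choose $U=P/|P|$.

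As in Love's equivalence principle [5,6], $\mathrm{div}F_h=j\delta_\Sigma$ and $\mathrm{div}(*F_h)=\tilde\jmath\,\delta_\Sigma$, with
$$j^\mu=F^{\mu\rho}\nu_\rho=\frac{e\,P^\mu}{4\pi r_0^2\,|\partial r|},\qquad\tilde\jmath^{\,\mu}=(*F)^{\mu\rho}\nu_\rho . \tag{21}$$
Both currents are tangent to $\Sigma$. Both are conserved, being divergences of antisymmetric tensors.

The difference $F-F_h$ is locally integrable and confined. We may therefore pair it with (8) and integrate by parts. Using (7) for the point current, we get
$$\langle F-F_h,\varphi\rangle=\langle F,\varphi\rangle-\int_\Sigma\big(j\cdot\psi-\tilde\jmath\cdot\tilde\psi\big)\,d\sigma ,$$
that is,
$$F_h=F_{\rm ret}[j\delta_\Sigma]-*F_{\rm ret}[\tilde\jmath\,\delta_\Sigma].$$
Apply (15) and (16) to each current, and in the law for $\tilde\jmath$ replace $\varepsilon$ by $-\varepsilon^\perp$. The sum $\mu_h$ of the two laws contains only transverse photons, and it satisfies exactly
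$$F[\mu_h]=F_h . \tag{22}$$
No inertial frame has been singled out. The emission at an event of $\Sigma$ depends only on $z$, $V$, $a$ and $\dot a$ at its retarded time, so the rule is covariant and causal.

### Uniform motion

For a charge at rest and $\alpha=0$, $\Sigma$ is the sphere $|\vec y|=h$. Then $\tilde\jmath=0$, $\kappa=1/h$ and $\varrho=e/8\pi^2h^2$. By symmetry $Q$ is independent of $\theta$, and so it vanishes. Thus
$$w=\frac{e}{8\pi^2h^3},\qquad Q=0, \tag{23}$$
and only grazing photons occur. The epoch of each is its emission time, so that
$$W(I)=4\pi h^2\cdot2\pi|w|\cdot|I|=\frac{|e|}h\,|I| . \tag{24}$$

This case can be checked directly. By symmetry the mean electric field is radial and the mean magnetic field vanishes. A grazing photon is at radius $R=\sqrt{h^2+s^2}$, where $s\,ds=R\,dR$, and the radial fraction of its polarization is $h/R$. Hence $4\pi R^2E_R=(e/h)(h/R)R=e$ for every $R>h$. The Coulomb field is produced by transverse photons whose rays just miss the charge.

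### Accelerated motion

Fix $\tau$, pass to the rest frame of $V(\tau)$, and take $r_0$ and $e$ as units. By (18), (19) and (21), the vectors $\nu,U,j,\tilde\jmath$ on $\Sigma$ are smooth functions of $V$, $k$ and $a$. Locally the same is true of $e_1,e_2$, if we obtain them by orthonormalizing fixed vectors. Since $\partial\tau=-k$ and $k=x-z(\tau)$ on $\Sigma$, one differentiation along $\Sigma$ brings in only $\dot a=\dot a_\perp+a^2V$.

It follows that $w$, $Q$ and the corresponding quantities $\tilde w$, $\tilde Q$ for $\tilde\jmath$ are universal smooth functions of $k,\theta,a,\dot a_\perp$. Their domain is the compact set $|a|\le1/10$, $|\dot a_\perp|\le1/100$, which finitely many choices of frame cover. At $a=\dot a_\perp=0$ they take the values for uniform motion. By (1) their actual arguments obey $|a|\le\alpha r_0$ and $|\dot a_\perp|\le(\alpha r_0)^2$. Restoring the units, the mean value theorem gives
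$$\Big|w-\frac e{8\pi^2r_0^3}\Big|+|Q|+|\tilde w|+|\tilde Q|\le\frac{C|e|\alpha}{r_0^2}.$$
Here and below $C$ denotes absolute constants.

We insert this in (17), with $d\sigma=r_0^2|\partial r|\,d\tau\,d\Omega$. The amplitude emitted per unit $\tau$, measured in the frames $U$, is at most $(|e|/h)(1+C\alpha h)$.

It remains to convert this into (6). An emission event with retarded time $\tau$ lies in the causal future of $z(\tau)$ and in the timelike past of $z(\tau+3r_0)$. The function in (5) changes sign between these two times, so $\tau\le\tau_*\le\tau+3h$. The relative rapidity of $U$ and $V(\tau_*)$ is then at most $C\alpha h$, and the two amplitudes differ by a factor at most $1+C\alpha h$. Therefore
$$W(I)\le\frac{|e|}h\,(1+C\alpha h)\,(|I|+3h). \tag{25}$$

## IV. THE PHOTON ANGULAR DISTRIBUTION

Now let $h\ge0$ be arbitrary. Let $\mu$ be any emission law supported in $d\le h$ whose mean field equals $F$ for all sufficiently large $r$. We normalize every photon by $f\cdot V(\tau_*)=-1$ and $\varepsilon\cdot V(\tau_*)=0$, so that its amplitude is $|\varepsilon|$.

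Follow a photon to the event $x=y+sf$, and put $b_s=y-z(\tau(x))$. Both $y$ and $z(\tau(x))$ lie on the past lightcone of $x$, so $b_s$ is not timelike. In the frame in which the speed is at most $v$ we then have $|b_s^0|\le|\vec b_s|\le h+v|b_s^0|$. Thus $b_s$ is bounded, uniformly over all photons and all $s$.

The condition $(b_s+sf)^2=0$ gives $f\cdot b_s=O(1/s)$. Comparison with (5) then gives, uniformly for large $s$,
$$\tau(x)=\tau_*+O(1/s),\qquad b_s=b+O(1/s),\qquad r=s+O(1),\qquad k=\frac{b_s+sf}r=f+O(1/s). \tag{26}$$

Choose a smooth function $\eta$ supported in $[1,2]$ with integral one, and put $\eta_R(r)=\eta(r/R)/R$. We test the equation $F[\mu]=F$ on
$$\varphi_R=\eta_R(r)\;Z\wedge V,\qquad Z=\chi(\tau)\,k\quad\text{or}\quad Z=\frac{Y(\tau,k)}r .$$
Here $\chi$ is a smooth function and $Y$ a smooth vector function, both compactly supported in $\tau$. Let $a_T=a-(a\cdot k)(k-V)$ be the part of the acceleration transverse to the line of sight. From (18) and (19),
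$$\langle F,\varphi_R\rangle=\frac e{4\pi}\int\eta_R(r)\;Z\cdot(k-V-r\,a_T)\;dr\,d\tau\,d\Omega . \tag{27}$$
For the first choice of $Z$ this equals $e\int\chi\,d\tau$. For the second it tends to $-(e/4\pi)\int Y\cdot a_T\,d\tau\,d\Omega$ as $R\to\infty$.

For a photon, the integrand of (3) is
$$s\,\eta_R(r)\,\big[(Z\cdot f)(V\cdot\varepsilon)-(V\cdot f)(Z\cdot\varepsilon)\big].$$
By (26) we have $V\cdot\varepsilon=O(|\varepsilon|/s)$, $-V\cdot f=1+O(1/s)$, $k\cdot f=O(1/s^2)$ and $k\cdot\varepsilon=\varepsilon\cdot b_s/r$. Also $\eta_R(r)=\eta_R(s)+O(R^{-2})$, and $s$ runs over an interval of length $O(R)$ on which $s\ge R-O(1)$. For the two choices of $Z$ we obtain, respectively,
$$\langle F_\gamma,\varphi_R\rangle=\chi(\tau_*)\,\varepsilon\cdot b+O(|\varepsilon|/R),\qquad\langle F_\gamma,\varphi_R\rangle=Y(\tau_*,f)\cdot\varepsilon+O(|\varepsilon|/R).$$

Since $b_s$ and $b$ are bounded, all these terms vanish unless $y$ lies in a compact set independent of $R$. The total amplitude emitted there is finite. We may therefore integrate with $\mu$, let $R\to\infty$ and compare with (27). This gives two sum rules:
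$$\int Y(\tau_*,f)\cdot\varepsilon\;d\mu=-\frac e{4\pi}\int Y\cdot a_T\;d\tau\,d\Omega , \tag{28}$$
$$\int\chi(\tau_*)\;\varepsilon\cdot b\;d\mu=e\int\chi\,d\tau . \tag{29}$$

Equation (28) gives the angular distribution. The polarizations with a given epoch and direction add up to $-e\,a_T/4\pi$ per unit proper time and solid angle. On the circle $a\cdot f=0$ this is proportional to the photon field of [1], which accounts for the directions of maximum emission. Here every direction appears with its correct weight.

Equation (29) is the photon form of Gauss's law: the charge is the rate of emission of polarization times impact vector. Both $\varepsilon$ and $b$ are orthogonal to $f$, and the metric is positive semidefinite on that subspace. The Schwarz inequality and (2) give
$$|\varepsilon\cdot b|\le|\varepsilon|\sqrt{b^2}\le h\,|\varepsilon| .$$
Taking $\chi\ge0$ in (29), we find $|e|\,d\tau\le h\,dW$ as measures, that is,
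$$h\,W(I)\ge|e|\,|I| . \tag{30}$$
For $h=0$ this forces $e=0$. For $h>0$ and uniform motion, (24) shows that equality is attained. This proves (C).

For $h>0$ and $e\ne0$, equality in (30) requires that almost every photon have $b^2=h^2$ and be polarized along $eb$, modulo $f$. Grazing emission is thus forced at the optimum. The case $h=0$ proves the claim of [1] that unphysical photons are needed for emission on the worldline, and it does so for every choice of directions and polarizations.

## V. THE PHOTON NUMBER AND ENERGY-MOMENTUM

The law $\mu_h$ is continuous, and we now replace it by separate emissions. Absorb the amplitudes into the measure, so that $\mu_h$ is carried by photons of unit amplitude in the frame $V(\tau_*)$. Fix an elementary amplitude $q>0$. Let $\{\gamma_i\}$ be the Poisson process of intensity $\mu_h/q$, and put
$$F^{(q)}=q\sum_iF_{\gamma_i}.$$
Almost surely, only finitely many photons meet any bounded region of spacetime. Each is a transverse point field of amplitude $q$, created at a single event. Campbell's formulas for the mean and variance of a Poisson sum [13], together with (22), give
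$$\mathbb E\,F^{(q)}=F_h,\qquad\operatorname{Var}\langle F^{(q)},\varphi\rangle=q\int\langle F_\gamma,\varphi\rangle^2\,d\mu_h . \tag{31}$$
With (25) this proves (B).

For $h$ below a fixed bound, the photons that meet the support of $\varphi$ are emitted in a fixed compact set. Their $\mu_h$-measure is $O(|e|/h)$, and $\langle F_\gamma,\varphi\rangle$ is bounded. Moreover (18) and (19) give $\langle F-F_h,\varphi\rangle=O(|e|h)$. Hence
$$\mathbb E\,\langle F^{(q)}-F,\varphi\rangle^2\le C_\varphi\Big(e^2h^2+\frac{q|e|}h\Big), \tag{32}$$
where $C_\varphi$ depends only on $\varphi$ and the worldline. The field of the point charge itself, singularity included, is therefore the limit of purely transverse discrete fields as $h\to0$ and $q/h\to0$.

By (25), the mean number of photons per unit proper time, over long intervals, is at most $(|e|/qh)(1+C\alpha h)$. Conversely, consider any random family of photons of amplitude at most $q$, with arbitrary correlations, whose mean law satisfies the hypotheses of Section IV. By (30) it emits on average at least $|e|/qh$ photons per unit proper time. Our process is thus optimal up to the factor $1+C\alpha h$, and exactly optimal for uniform motion.

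The mean field has a bounded energy density. For a charge at rest its total energy is $e^2/8\pi h$, which is $|e|/8\pi$ times the minimal rate of emission. For any motion satisfying (1), the mean field coincides with $F$ outside the tube, so the radiation is the standard one. The power per unit solid angle in the rest frame is the square of the density in (28), and the radiated momentum $p^\mu$ follows by integration:
$$\frac{d\mathcal P}{d\Omega}=\frac{e^2a_T^2}{16\pi^2},\qquad\frac{dp^\mu}{d\tau}=\frac{e^2}{6\pi}\,a^2V^\mu .$$
This is the Larmor formula, retrieved without the fictitious photons that were used for it in [1].

We close with the limits of these results. The worldline is prescribed, and we have given no equation of motion for a charge acted on by individual photons. Maxwell's equations and the energy-momentum belong to the mean field, in which amplitudes are added before they are squared; $q$ is not a quantum of energy. For accelerated motion, the least possible rate of emission lies between $|e|/h$ and $|e|/h+C|e|\alpha$, and we have not determined the bounded correction.
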